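\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\epm}{\end{pmatrix}}
\newcommand{\bsm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}

\title[Equidistribution of Dedekind symbols]{A short proof of the equidistribution mod 1 of Dedekind symbols}
\author{Claude}
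\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burrin attached generalized Dedekind sums to each cusp of a lattice in $\SL(2,\R)$ and showed that their positive real multiples are equidistributed mod 1. Her proof, like Vardi's for the classical sums, rests on spectral estimates for sums of Kloosterman sums. We give a short proof that needs no such estimate. A smoothed Weyl sum is an integral along a closed horocycle, and a few lines of Hilbert space theory determine the limit of that integral.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the distribution mod 1 of the Dedekind sums $s(a;c)$ and of their analogues for Fuchsian groups. The classical sums measure how the logarithm of Dedekind's $\eta$-function transforms. If $\gamma=\bsm a&b\\c&d\esm\in\SL(2,\Z)$ has $c>0$, then $L=2\log\eta$ satisfies
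\begin{equation}\label{phi}
L(\gamma z)-L(z)\ =\ \log\Big(\frac{cz+d}{i}\Big)+2\pi i\,\phi(\gamma),
\end{equation}
with $\phi(\gamma)=\frac{a+d}{12c}-s(a;c)$. Throughout, $\log$ of a complex number is the principal value, and $e(x)=e^{2\pi ix}$.

Now let $\Gamma<\SL(2,\R)$ be a non-cocompact lattice and choose any one of its cusps. As in \cite{Bu1}, we take $-I\in\Gamma$ and conjugate $\Gamma$ so that the cusp is $\infty$, with stabilizer $\Gamma_\infty=\pm\bsm1&\Z\\&1\esm$. Let $V$ be the area of $\Gamma\backslash\h$. The Kronecker limit formula provides a holomorphic function $L$ on $\h$ that satisfies (\ref{phi}) with real constants $\phi(\gamma)$; this goes back to Goldstein \cite{Go} and is recalled in Section~2. Burrin's \emph{Dedekind symbol} is
\begin{equation}\label{S}
\cS(\gamma)\ =\ \kappa\,\frac{a+d}{c}-\phi(\gamma),\qquad \kappa=\frac{V}{4\pi}\qquad(c>0).
\end{equation}
It depends only on the double coset $\Gamma_\infty\gamma\Gamma_\infty$, and it equals $s(a;c)$ for the modular group. The double cosets other than $\Gamma_\infty$ are represented, once each, by the elements of
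$$
\cR\ =\ \left\{\bsm a&b\\c&d\esm\in\Gamma\ :\ c>0,\ \ 0\le a,d<c\right\}.
$$
We obtain the number of these double cosets and the cancellation in the Weyl sums from a single computation.

\begin{Thm}\label{weyl}
Put $C_0=1/(\pi V)$, and $C_k=0$ for real $k\neq0$. For every $k\in\R$,
$$
W_k(X)\ :=\ \sum_{\gamma\in\cR,\ c\le X}e\big(k\cS(\gamma)\big)\ =\ \big(C_k+o(1)\big)X^2\qquad(X\to\infty).
$$
\end{Thm}

The case $k=0$ is the counting result \cite[Thm.~2]{Bu1}. Weyl's criterion then gives the main theorem of that paper \cite[Thm.~3]{Bu1}.

\begin{Thm}\label{main}
Let $\cS$ be the Dedekind symbol of a non-cocompact lattice $\Gamma<\SL(2,\R)$ at any of its cusps, and let $k\neq0$ be real. List the elements $\gamma_1,\gamma_2,\dots$ of $\cR$ in any order for which $c$ is non-decreasing. Then the sequence $\big(k\cS(\gamma_n)\big)_{n\ge1}$ is equidistributed mod 1.
\end{Thm}

For the modular group, Theorem \ref{main} is due to Vardi \cite{Var}, and Myerson \cite{My} extended it to the pairs $(a/c,\,k\,s(a;c))$. Vardi wrote $W_k$ as a sum of Kloosterman sums with a multiplier system and applied the estimate of Goldfeld and Sarnak \cite{GS}. That estimate requires the spectral theory of the Laplacian of weight $k$, the meromorphic continuation of Selberg's Kloosterman zeta function, bounds for this function in vertical strips, and a contour shift. Burrin follows the same route, both in \cite{Bu1} and in the quantitative treatment \cite{Bu2}. She also needs a separate asymptotic formula for $W_0$, which she derives from Perron's formula and bounds for the scattering function. We know of no earlier proof of Theorem \ref{main} that avoids \cite{GS}.

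The proof below uses none of these tools, and Eisenstein series appear only in the definition of $\cS$. On the universal covering group of $\SL(2,\R)$, the function $\phi$ gives rise to a homomorphism $\psi$. A smoothed version of $W_k$ is then the integral, along a long closed horocycle, of a function that transforms by the character $e(k\psi)$. In the limit this function may be replaced by a constant. For $k\neq0$, either the character forces the constant to vanish, or the constant is integrated against a non-trivial character of $\R/\Z$. Either way the limit is zero.

The individual techniques are known. Viewing multiplier systems as characters on the covering group is standard \cite{Br}. Lemma \ref{mixing} is a form of the Howe--Moore theorem \cite{HM}, and the short proof we include is that of Ellis and Nerurkar \cite{EN}; see also \cite[\S11.2]{Mo}. Long closed horocycles were shown to equidistribute by Sarnak \cite{Sa}, and deducing this from mixing by thickening the horocycle is Margulis's method \cite{Mar,EM}. Proposition \ref{unfold} is Selberg's computation of the Fourier coefficients of Poincar\'e series \cite{Sel}, with test functions on the big Bruhat cell as in \cite{CPS}. The closest dynamical arguments are those of Marklof \cite{Mk} for Farey fractions and of Heersink \cite{He} for finite covers. Our contribution is to combine these techniques with the twist by $e(k\psi)$, so that they apply to Dedekind symbols.

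\section{Preliminaries}

\subsection*{Double cosets}
Two elements of $\Gamma$ with the same left column differ by a right factor in $\Gamma_\infty$. So $\cR$ may also be indexed, as in \cite{Bu1}, by the left columns with $0\le a<c$. For each $X$, only finitely many elements of $\cR$ have $c\le X$ \cite[Lm.~1.24]{Shi}. In particular $W_k(X)=0$ for small $X$.

\subsection*{The Dedekind symbol}
We recall the definition of $L$. The Eisenstein series $E(z,s)=\sum_{\Gamma_\infty\backslash\Gamma}\im(\gamma z)^s$ is $\Gamma$-invariant and satisfies $y^2(\partial_x^2+\partial_y^2)E=s(s-1)E$. Its zeroth Fourier coefficient has the form $y^s+A(s)y^{1-s}$, and its continuation has a Laurent expansion
$$
E(z,s)\ =\ \frac{V^{-1}}{s-1}+K(z)+O(s-1)
$$
at $s=1$; see \cite[Ch.~3 and 6]{Iwa}. Comparing constant terms shows that $K$ is real and $\Gamma$-invariant, with
$$
y^2(\partial_x^2+\partial_y^2)K=\frac1V,\qquad \int_0^1K(x+iy)\,dx=y-\frac{\log y}{V}+\mathrm{const}.
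$$
Thus $-\frac12(VK+\log y)$ is harmonic, and $L$ is defined as a holomorphic function with this real part. (It is $\log f_1$ in \cite{Bu1}.) We need only two properties of $L$:
\begin{equation}\label{L}
\re\big(L(\gamma z)-L(z)\big)=\log|cz+d|\quad(\gamma\in\Gamma),\qquad L(z+1)-L(z)=2\pi i\kappa.
\end{equation}
The first follows from the invariance of $K$. It shows that $L(z+1)-L(z)$ is an imaginary constant. By the Cauchy--Riemann equations, this constant is $-i\,\partial_y\int_0^1\re L(x+iy)\,dx=iV/2$, which is the second property. The first property also shows that (\ref{phi}) holds with a real constant $\phi(\gamma)$, and $\cS$ is then defined by (\ref{S}).

\subsection*{The universal covering group}
Let $G$ be the group of pairs $(M,\ell)$, where $M=\bsm a&b\\c&d\esm\in\SL(2,\R)$ and $\ell$ is a holomorphic logarithm of $cz+d$ on $\h$, with the product
$$
(M,\ell)(M',\ell')\ =\ (MM',\ \ell\circ M'+\ell').
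$$
This is the universal cover of $\SL(2,\R)$, a connected unimodular Lie group. We regard a matrix as an element of $G$ by pairing it with the principal logarithm. For $x\in\R$ and $y,r>0$, put
$$
n_x=\bpm1&x\\0&1\epm,\quad \bar n_x=\bpm1&0\\x&1\epm,\quad t_y=\bpm y^{1/2}&0\\0&y^{-1/2}\epm,\quad w_r=\bpm0&-1/r\\r&0\epm.
$$
The first three families are one-parameter subgroups of $G$, and the product rule gives
\begin{equation}\label{rel}
n_xt_y=t_yn_{x/y},\qquad \bar n_xt_y=t_y\bar n_{xy},\qquad w_rt_y=w_{r\sqrt y}.
\end{equation}
The matrices with $c>0$ form an open set $B\subset G$. It has coordinates $(u,r,v)\mapsto n_uw_rn_v$, since $M=n_{a/c}w_cn_{d/c}$. By (\ref{rel}), $B$ is stable under right multiplication by $n_x$ and $t_y$.

Let $\Lambda<G$ be the preimage of $\Gamma$, a discrete subgroup. For $\lambda=(\gamma,\ell)\in\Lambda$, set
$$
\psi(\lambda)\ =\ \frac{1}{2\pi i}\big(L(\gamma z)-L(z)-\ell(z)\big).
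$$
By (\ref{L}) this holomorphic function of $z$ is real-valued, hence constant. The product rule shows that $\psi:\Lambda\to\R$ is a homomorphism. From (\ref{L}), (\ref{phi}) and (\ref{S}) we get
\begin{equation}\label{psi}
\psi(n_1)=\kappa,\qquad \kappa\,\frac{a+d}{c}-\psi(\gamma)=\cS(\gamma)+\frac14\quad(c>0).
\end{equation}
In particular, $\cS$ is constant on double cosets.

We use the Haar measure $dg=y^{-2}dx\,dy\,d\theta$, where $x+iy=Mi$ and $\theta=\im\ell(i)$. The centre of $G$ lies in $\Lambda$ and shifts $\theta$ by the multiples of $\pi$, so $\Lambda\backslash G$ has volume $\pi V$. At $n_uw_rn_v$ we have $1/y=r^2(1+v^2)$ and $\theta=\arg(v+i)$, while $x-u$ depends only on $r$ and $v$. Therefore
\begin{equation}\label{haar}
dg\ =\ 2r\,du\,dr\,dv\qquad\text{on }B.
\end{equation}

\subsection*{Poincar\'e series}
Fix $k\in\R$ and put $\alpha=k\kappa$. Let $\cH_k$ be the Hilbert space of measurable functions $f:G\to\C$ with
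$$
f(\lambda g)=e\big(k\psi(\lambda)\big)f(g)\quad(\lambda\in\Lambda),\qquad \|f\|^2=\int_{\Lambda\backslash G}|f|^2\,dg<\infty.
$$
Right translation defines a strongly continuous unitary representation $\rho$ of $G$ on $\cH_k$. Its invariant vectors are the constant functions that belong to $\cH_k$.

For $\varphi\in C_c(G)$, put
\begin{equation}\label{F}
F(g)\ =\ \sum_{\lambda\in\Lambda}e\big(-k\psi(\lambda)\big)\varphi(\lambda g).
\end{equation}
If $Q\subset G$ is compact, then for every $g\in G$,
\begin{equation}\label{mult}
\#\{\lambda\in\Lambda:\lambda g\in Q\}\ \le\ \#(\Lambda\cap QQ^{-1})\ <\ \infty.
\end{equation}
Hence $F$ is bounded and lies in $\cH_k$. Applying (\ref{mult}) to a compact neighbourhood of the support of $\varphi$, and using the uniform continuity of $\varphi$, we also get
\begin{equation}\label{uc}
\sup_{g\in G}|F(gg')-F(g)|\ \to\ 0\qquad\text{as }g'\to1.
\end{equation}

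\section{Proof of Theorem \ref{weyl}}

\subsection*{Horocycle integrals}

\begin{lm}\label{mixing}
As $y\to0$, the operators $\rho(t_y)$ converge weakly to the orthogonal projection of $\cH_k$ onto its invariant vectors.
\end{lm}

\begin{proof}
Restrict $\rho$ to the orthogonal complement of the invariant vectors. The unit ball of operators on a separable Hilbert space is sequentially compact in the weak operator topology. So it suffices to show that any weak limit $T=\lim\rho(t_{y_j})$, with $y_j\to0$, is zero. Note that $T^*=\lim\rho(t_{1/y_j})$. By (\ref{rel}),
$$
\rho(\bar n_x)\rho(t_y)=\rho(t_y)\rho(\bar n_{xy}),\qquad \rho(n_x)\rho(t_{1/y})=\rho(t_{1/y})\rho(n_{xy}).
$$
As $y\to0$, both $\rho(\bar n_{xy})$ and $\rho(n_{xy})$ tend strongly to the identity. Hence $\rho(\bar n_x)T=T$ and $\rho(n_x)T^*=T^*$ for all $x$.

Now $T$ commutes with every $\rho(t_y)$, and therefore with $T^*$. So each vector $TT^*f=T^*Tf$ is fixed by all $\bar n_x$ and all $n_x$. Its stabilizer is a closed subgroup whose Lie algebra contains two generators of $\mathfrak{sl}(2,\R)$, and is thus all of $G$. It follows that $T^*Tf=0$, and so $Tf=0$.
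\end{proof}

\begin{prop}\label{horo}
For $\varphi\in C_c(G)$ and $F$ as in (\ref{F}),
$$
I(y)\ :=\ \int_0^1F(n_xt_y)\,e(-\alpha x)\,dx\ \to\ C_k\int_G\varphi\,dg\qquad(y\to0).
$$
\end{prop}

\begin{proof}
For $\delta>0$ and $f\in\cH_k$, put
$$
J_\delta(f)\ =\ \frac1{\delta^2}\int_0^\delta\!\int_1^{1+\delta}\!\int_0^1f(n_xt_p\bar n_q)\,e(-\alpha x)\,dx\,dp\,dq.
$$
The map $(x,p,q)\mapsto n_xt_p\bar n_q$ is a diffeomorphism onto an open subset of $G$, namely the set of matrices with $d>0$. Hence $|J_\delta(f)|\ll_\delta\int_Q|f|\,dg$ for a compact set $Q$ depending on $\delta$. This is $\ll_\delta\|f\|$ by (\ref{mult}) and Cauchy--Schwarz, so $J_\delta$ is a bounded functional. Let the constant $F_0$ be the projection of $F$ onto the invariant vectors. Lemma \ref{mixing} gives
$$
\lim_{y\to0}J_\delta\big(\rho(t_y)F\big)\ =\ J_\delta(F_0)\ =\ F_0\int_0^1e(-\alpha x)\,dx.
$$
On the other hand, $n_xt_p\bar n_q\,t_y=n_xt_y\cdot t_p\bar n_{qy}$. So by (\ref{uc}), $J_\delta(\rho(t_y)F)\to I(y)$ as $\delta\to0$, uniformly for $0<y\le1$. Therefore
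$$
\lim_{y\to0}I(y)\ =\ F_0\int_0^1e(-\alpha x)\,dx.
$$

If $k=0$, this is the mean value of $F$ on $\Lambda\backslash G$, which is $(\pi V)^{-1}\int_G\varphi\,dg$. Let $k\neq0$, so that $\alpha\ne0$. Since $F_0\in\cH_k$ and $\psi(n_1)=\kappa$, we have $F_0=e(\alpha)F_0$. Thus either $F_0=0$, or $\alpha$ is a non-zero integer and the integral vanishes.
\end{proof}

\subsection*{Unfolding}
Let $\tau(u)=\max(0,1-|u|)$ and $\widehat\tau(\xi)=\int_\R\tau(v)e(-\xi v)\,dv$. Then $\sum_{m\in\Z}\tau(u+m)=1$ and $\widehat\tau(0)=1$. Given $h\in C_c(0,\infty)$, define $\varphi\in C_c(G)$ by
\begin{equation}\label{test}
\varphi(n_uw_rn_v)\ =\ e(\alpha u)\,\tau(u)\,h(r)\,\tau(v),\qquad \varphi=0\ \text{ outside }B.
\end{equation}

\begin{prop}\label{unfold}
For this $\varphi$ and every $y>0$,
$$
I(y)\ =\ e\Big(\frac k4\Big)\,\widehat\tau(\alpha y)\;y\sum_{\gamma\in\cR}e\big(k\cS(\gamma)\big)\,h(c\sqrt y).
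$$
\end{prop}

\begin{proof}
Only the terms with $\lambda\in\Lambda\cap B$ contribute to $F(n_xt_y)$. Each such $\lambda$ is uniquely of the form $n_m\gamma n_l$ with $\gamma\in\cR$ and $m,l\in\Z$. By (\ref{psi}) and (\ref{rel}),
$$
\psi(\lambda)=\psi(\gamma)+(m+l)\kappa,\qquad \lambda n_xt_y=n_{m+a/c}\;w_{c\sqrt y}\;n_{(x+l+d/c)/y}.
$$
So the contribution of $\lambda$ to $F(n_xt_y)e(-\alpha x)$ is
$$
e\Big(\alpha\frac ac-k\psi(\gamma)\Big)\,h(c\sqrt y)\;\tau\Big(m+\frac ac\Big)\;e\big(-\alpha(x+l)\big)\,\tau\Big(\frac{x+l+d/c}{y}\Big).
$$
Only finitely many of these terms are non-zero on $0\le x\le1$. Summing over $m$ removes the factor $\tau(m+a/c)$. Summing over $l$ and integrating over $x\in[0,1]$ turns the last two factors into
$$
\int_\R e(-\alpha x)\,\tau\Big(\frac{x+d/c}{y}\Big)dx\ =\ e\Big(\alpha\frac dc\Big)\,y\,\widehat\tau(\alpha y).
$$
Finally, $\alpha\frac{a+d}{c}-k\psi(\gamma)=k\cS(\gamma)+\frac k4$ by (\ref{psi}).
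\end{proof}

Take $y=X^{-2}$ in the two propositions. We have $\widehat\tau(\alpha y)\to1$, and for $k=0$ formula (\ref{haar}) gives $\int_G\varphi\,dg=\int_0^\infty 2r\,h(r)\,dr$. Hence, for all $k\in\R$ and $h\in C_c(0,\infty)$,
\begin{equation}\label{smooth}
\lim_{X\to\infty}\ \frac1{X^2}\sum_{\gamma\in\cR}e\big(k\cS(\gamma)\big)\,h\Big(\frac cX\Big)\ =\ C_k\int_0^\infty 2r\,h(r)\,dr.
\end{equation}

\subsection*{Removing the weight}
Let $\chi$ be the indicator function of $(\frac12,1]$. Choose $h_\pm\in C_c(0,\infty)$ with $h_-\le\chi\le h_+$ and $\int2r\,(h_+-h_-)\,dr<\varepsilon$. Replacing $h_-$ by $\chi$ changes the normalized sum in (\ref{smooth}) by at most $X^{-2}\sum_{\cR}(h_+-h_-)(c/X)$. For large $X$ this is less than $C_0\varepsilon$, by (\ref{smooth}) with $k=0$. Since $\varepsilon>0$ is arbitrary, (\ref{smooth}) holds for $h=\chi$. That is,
$$
D_k(X)\ :=\ \frac{W_k(X)-W_k(X/2)}{X^2}\ \to\ \frac34\,C_k\qquad(X\to\infty).
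$$
The function $D_k$ vanishes near $0$, is locally bounded, and has a limit at infinity. It is therefore bounded, and dominated convergence gives
$$
\frac{W_k(X)}{X^2}\ =\ \sum_{j\ge0}4^{-j}D_k(2^{-j}X)\ \to\ C_k. \eqno\qed
$$

\section{Proof of Theorem \ref{main}}

Let $X$ be the lower left entry of $\gamma_N$, so that $X\to\infty$ with $N$. Then $W_0(X-1)\le N\le W_0(X)$, and both bounds are asymptotic to $C_0X^2$ by Theorem \ref{weyl}. For each integer $m\neq0$, the same theorem gives
$$
\Big|\sum_{n\le N}e\big(mk\cS(\gamma_n)\big)\Big|\ \le\ |W_{mk}(X)|+W_0(X)-N\ =\ o(X^2)\ =\ o(N).
$$
By Weyl's criterion, the sequence $(k\cS(\gamma_n))$ is equidistributed mod 1.\qed

\medskip

We close with two remarks. First, the same proof gives Myerson's theorem for every $\Gamma$. Replace $e(\alpha u)$ by $e((\alpha+j)u)$ in (\ref{test}), where $j\in\Z$. This multiplies the summand in Proposition \ref{unfold} by $e(ja/c)$. The limit in Proposition \ref{horo} is zero if $k\neq0$. It is also zero if $k=0$ and $j\neq0$, because then $\widehat\tau(-j)=0$. The weight is removed as before. So for each $k\neq0$, the pairs $(a/c,\,k\cS(\gamma))$ are equidistributed in $(\R/\Z)^2$.

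Second, Lemma \ref{mixing} is proved by compactness and gives no rate of convergence. The equidistribution theorem does not call for one, but the power savings that \cite{GS} provides for the Weyl sums are not recovered here.

\end{document}
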